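\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Re{\operatorname{Re}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\def\D{\mathcal{D}}
\def\cc{\mathsf{c}}
\def\sn{\mathsf{s}}
\def\Vt{\widetilde V}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Difference equations with a transition point at the origin]
{Linear Difference Equations with a Transition Point at the Origin: the General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $P_{n+1}-(A_nx+B_n)P_n+P_{n-1}=0$, where $A_n\sim n^{-\theta}\sum\alpha_kn^{-k}$, $B_n\sim\sum\beta_kn^{-k}$, $\alpha_0\ne0$ and $\beta_0=\pm2$. The real exponent $\theta$ and the remaining coefficients are arbitrary. Every solution is approximated to any prescribed order, uniformly for $t=xn^{-\theta}$ in an infinite interval containing the transition point $t=0$. If $\beta_1=0$, the approximants near that point are series that begin with Bessel or Whittaker functions, or with powers when $\theta=2$. If $\beta_1\neq0$ and $\theta\neq1$, they are Airy functions. We also give a necessary and sufficient condition for the pure Bessel-type expansions proposed by Cao and Li, and show that it fails in general. As an illustration, we locate the smallest zeros of a family of orthogonal polynomials with $\beta_1\ne0$.
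\end{abstract}

\maketitle

\section{Introduction}

For many sequences of orthogonal polynomials, the three-term recurrence relation is the only information available in explicit form. After a normalization it reads
\begin{equation}\label{rec}
P_{n+1}(x)-(A_nx+B_n)P_n(x)+P_{n-1}(x)=0.
\end{equation}
We suppose that $x$, $A_n$ and $B_n$ are real, and that
\begin{equation}\label{coef}
A_n\sim n^{-\theta}\sum_{k=0}^\infty\frac{\alpha_k}{n^k},\qquad
B_n\sim\sum_{k=0}^\infty\frac{\beta_k}{n^k},\qquad \theta\in\mathbb R,\quad\alpha_0\neq0 .
\end{equation}
For the classical theory with $x$ fixed we refer to Wong and Li \cite{WL}. More recent results for a double characteristic root, with $x$ fixed or bounded, are due to Yafaev \cite{Ya} and to \'Swiderski and Trojan \cite{ST}.

When $x$ varies with $n$, the natural variable is $t=xn^{-\theta}$. The characteristic roots coincide at the two \emph{transition points}, where $\alpha_0t+\beta_0=\pm2$. Wang and Wong obtained Airy-type expansions at a nonzero transition point when $\theta\ne0$ \cite{WW1}, and Bessel-type expansions when $\theta=0$ \cite{WW2}. Airy-type approximations under other hypotheses are given in \cite{CC,GBV,Ge}. A transition point lies at the origin when $\beta_0=\pm2$. This case was taken up by Cao and Li \cite{CL}, whose main theorem states uniform expansions in terms of two Bessel functions of consecutive orders. Local formulas at an end point of the spectrum have also been derived from the recurrence by Aptekarev \cite{Ap} and Tulyakov \cite{T1}, and Tulyakov \cite{T2} has developed expansions in overlapping domains for rational coefficients.

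The theorem of Cao and Li requires $\theta\neq0,2$, and it rests on the standing assumption $\beta_1=0$. The value $\theta=2$ is still listed as exceptional in the survey \cite{WZ}. The Wilson polynomials, which have this exponent, were treated individually in \cite{LWW}. We know of no general uniform theory for $\theta=2$ or for $\beta_1\neq0$. There is also a hidden restriction: we shall see that the theorem of \cite{CL}, as stated, fails already for $A_n=-1/n$ and $B_n=2+n^{-3}$.

In this paper we treat the transition point at the origin for all $\theta$ and all coefficients. We compare \eqref{rec} with a differential equation, with an error of any prescribed order for every solution (Theorem~\ref{T1}). We then solve that equation in all cases (Theorems~\ref{T2} and \ref{T3}), and determine when expansions of the form in \cite{CL} exist (Theorem~\ref{T4}).

Several of the tools are borrowed. The comparison equation is a modified equation in the sense of backward error analysis \cite[Ch.~IX]{HLW}, and its leading term and amplitude occur in \cite{GBV,Ge}. The use of a change of variable given by an asymptotic series is due to Cherry \cite{Ch}. The summation equations in Section~6 follow Levinson's method \cite{Le}.

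\section{Motivation leading to the expansion}

Replacing $P_n$ by $(-1)^nP_n$ if necessary and rescaling $x$, we assume that
\[
\beta_0=2,\qquad\alpha_0=-1 .
\]
Let $s$ be a continuous version of $n$, and put $t=xs^{-\theta}$ and $\kappa=1-\theta/2$. The transition points are $t=0$ and $t=4$. Fix a small $\delta>0$. Throughout, $C$, $c$ and all implied constants are independent of $x$, $s$ and $n$.

For small $t$, equation \eqref{rec} resembles
\[
w''=\big(-xs^{-\theta}+\beta_1s^{-1}+\beta_2s^{-2}+\beta_3s^{-3}+\cdots\big)w .
\]
If $\beta_1=0$, the leading part is Bessel's equation when $\theta\neq2$ and Euler's equation when $\theta=2$. If $\beta_1\neq0$, there is a turning point near $st=\beta_1$. Moreover, the terms $s^{-3},s^{-4},\dots$ are not dominated by $xs^{-\theta}$ uniformly in $x$. This suggests keeping such terms in the comparison equation.

Define $\lambda$ by $2\cosh\lambda=2-t$, and put
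\[
V_0=\lambda^2=-4\arcsin^2\frac{\sqrt t}2,\quad U=-\frac{V_0}{t},\quad
S=\frac{\sinh\lambda}{\lambda},\quad \ell=\log(\e+|t|).
\]
For an integer $M\ge3$ let
\begin{equation}\label{Vrho}
V(s)=\sum_{k=0}^M\frac{V_k(t)}{s^k},\qquad
\rho(s)=S(t)^{-1/2}\exp\sum_{k=1}^M\frac{r_k(t)}{s^k},
\end{equation}
with the coefficients given by Lemma~\ref{L3}. Let $\Delta$ be any interval with integer end points, possibly unbounded to the right, on which $s\ge n_0$ and $-\infty<t\le4-\delta$. We call a real, piecewise continuous function $\Vt$ on $\Delta$ \emph{admissible} if $|\Vt-V|\le C_0\,\ell s^{-M-1}$. The comparison equation is
\begin{equation}\label{ode}
w''=\Vt w,
\end{equation}
and the size of a solution is measured by $\|w\|_s=|w(s)|+|w'(s)|/\ell$.

\begin{thm}\label{T1}
Let $\theta$ and the coefficients in \eqref{coef} be arbitrary, with $\beta_0=2$ and $\alpha_0=-1$. Let $p\geq1$. For all sufficiently large $M$ and every $C_0$, there exist $n_0$ and $C$ with the following property. For all real $x$, all $\Delta$ and all admissible $\Vt$, there is a linear bijection $P\mapsto w$ from the solutions of \eqref{rec} onto those of \eqref{ode}, preserving real solutions, such that
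\begin{equation}\label{main}
|P_n-\rho(n)w(n)|\le Cn^{-p}\rho(n)\|w\|_n,\qquad n\in\Delta .
\end{equation}
There is one proviso, which arises only if
\begin{equation}\label{exc}
(\theta-1)\beta_1<0,\qquad\text{or}\qquad \beta_1=0,\ \theta>2,\ x<0 .
\end{equation}
In these cases $\Delta$ may contain one integer $n_*$ beyond which $w$ is to be replaced in \eqref{main} by a solution $w^*$ of \eqref{ode} with $\|w^*-w\|_{n_*}\le Cn_*^{-p}\|w\|_{n_*}$.
\end{thm}

The integer $n_*$ marks the end of a region of exponential growth. It equals $(x/\beta_1)^{1/(\theta-1)}+O(1)$ in the first case of \eqref{exc}, and is of order $|x|^{1/(\theta-2)}$ in the second.

We next exhibit admissible equations that can be solved. Call $\theta$ \emph{resonant} if
\begin{equation}\label{res}
j\theta+k=\kappa\quad\text{for some integers } j,k\ge0,\ (j,k)\neq(0,0).
\end{equation}
The value $\theta=0$ is resonant, and the positive resonant values are $\frac23,\frac25,\frac27,\dots$. Let $I=(-\infty,4-\delta]$ if $\theta\ge1$. Let $I$ be any compact subinterval of this containing $0$ if $\theta\le0$, and a sufficiently small interval about $0$ if $0<\theta<1$.

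\begin{thm}\label{T2}
On each of the following ranges, for large $s$, the functions $w$ listed span the solutions of an admissible equation \eqref{ode}, with $C_0$ independent of $x$.

{\rm(a)} For $t\in I$, we have $w=\sigma'^{-1/2}W(\sigma)$. Here $\sigma=s\e^{\phi}$, the function $\phi$ is analytic in $t$ and $1/s$, and $W$ is any solution of the normal form
\begin{equation}\label{nf}
\frac{d^2W}{d\sigma^2}=\Big\{-x\Big(\sigma^{-\theta/2}+\frac{\omega(x)}{\sigma}\Big)^2+\sum_{k=1}^M\frac{\gamma_k}{\sigma^k}\Big\}W .
\end{equation}
The function $\omega$ is analytic, and it vanishes unless $\theta$ is resonant. The constants $\gamma_k$ do not depend on $M$, and $\gamma_1=\beta_1$. If $\beta_1=0$, then $\gamma_2=\beta_2$ and, for $\theta\neq0$,
\begin{equation}\label{g3}
\gamma_3=\beta_3+2\alpha_1\beta_2/\theta .
\end{equation}

{\rm(b)} Let $\beta_1\ne0$, $\theta\neq1$ and $x=\beta_1s_*^{\theta-1}$ with $s_*>0$. For $\delta\le s/s_*\le1/\delta$, we have $w=|\xi'|^{-1/2}\Ai(\xi)$ and $w=|\xi'|^{-1/2}\Bi(\xi)$, where
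\begin{equation}\label{xi}
\xi=s_*^{1/3}\sum_{k=0}^M\frac{\xi_k(s/s_*)}{s_*^k},\qquad
\xi_0(\tau)\xi_0'(\tau)^2=\beta_1(\tau^{-1}-\tau^{-\theta}),
\end{equation}
and the $\xi_k$ are analytic for $\tau>0$.

{\rm(c)} For $t\le4-\delta$ and $|st-\beta_1|\ge\delta$, we have $w=|g_M|^{-1/4}\exp(\pm\int\sqrt{g_M}\,ds)$, where $g_0=V$ and $g_{j+1}=V-g_j^{1/4}(g_j^{-1/4})''$.
\end{thm}

If $\theta=1$, taking $x-\beta_1$ as the new parameter makes $\beta_1=0$. Thus (b) and (c) cover all remaining cases with $\beta_1\neq0$, and we need to solve \eqref{nf} only for $\beta_1=0$. For $\theta\ne2$ put
\[
z=\frac{\sqrt x\,\sigma^\kappa}{|\kappa|},\qquad
\nu=\frac{\sqrt{\beta_2+1/4}}{|\kappa|},\qquad
\eta=\frac{\sqrt x\,\omega(x)}{\kappa},
\]
where $\arg z$ is $0$ or $\pi/2$, and $\nu$ is nonnegative or purely imaginary. With $W=\sigma^{1/2}y$ and $\gamma_j=0$ for $j>M$, equation \eqref{nf} becomes
\begin{equation}\label{bes}
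\Big(z\frac d{dz}\Big)^2y+\big((z+\eta)^2-\nu^2\big)y=\frac1{\kappa^2}\sum_{j\ge1}\frac{\gamma_{j+2}}{\sigma^j}\,y .
\end{equation}
The left-hand side is Bessel's operator if $\eta=0$, and a form of Whittaker's operator otherwise. It annihilates two functions $Z^\pm\sim z^{-1/2\pm\i\eta}\e^{\pm\i z}$, which are multiples of the Hankel functions when $\eta=0$. We write $E[y]=|y|+|zy'|/(1+|z|)$.

\begin{thm}\label{T3}
Let $\beta_1=0$.

{\rm(i)} If $\theta=2$ or $x=0$, let $\mu$ be either root of $\mu^2=\beta_2+\frac14-x$, subject to $|k+2\mu|\ge\delta$ for $k=1,2,\dots$. Then \eqref{nf} has the solution
\[
W=\sigma^{1/2-\mu}\sum_{k=0}^\infty\frac{e_k}{\sigma^k},\qquad e_0=1,\quad
k(k+2\mu)e_k=\sum_{j=1}^k\gamma_{j+2}e_{k-j},
\]
and $|e_k|\le C^k$.

{\rm(ii)} Let $\theta\ne2$ and $x\neq0$, with $|x|$ small if $\theta$ is resonant. Let $Z$ be $Z^+$ or $Z^-$ if $\theta<2$, and $J_\nu$ or $Y_\nu$ if $\theta>2$. Then \eqref{nf} has the two linearly independent solutions
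\begin{equation}\label{ser}
W=\sigma^{1/2}\sum_{k=0}^\infty\frac{Z_k(z)}{\sigma^k},\qquad Z_0=Z,\quad |Z_k|\le C^kE[Z],
\end{equation}
with $Z_k$ given by \eqref{Zk}. If $Z=Y_\nu$ and $2|\kappa|\nu$ is a positive integer, the bound carries an additional factor $1+\log^+|1/z|$.
\end{thm}

In (i), the root with $\Re\mu\ge0$ is always allowed, and for $2\mu\in\mathbb Z$ the second solution is the usual one of Frobenius. The smallness of $|x|$ in (ii) costs nothing, because resonant exponents satisfy $\theta\le\frac23$ and Theorem~\ref{T2}(c) applies unless $|x|<\delta s^{\theta-1}$.

To compare with \cite{CL}, let $\beta_1=0$ and let $\theta\neq2$ be nonresonant. Let $\zeta(t)$ be the solution of $\zeta-\theta t\zeta'=\operatorname{sgn}\kappa\cdot\arccos(1-t/2)$ for which $\zeta/\sqrt t$ is analytic at $0$. For $\theta<2$, the three theorems give two solutions
\begin{equation}\label{cor}
P_n=\rho\Big(\frac\sigma{\sigma'}\Big)^{1/2}\Big[\sum_{k=0}^{p-1}\frac{Z_k(z)}{\sigma^k}+O\big(n^{-p}E[Z](z)\big)\Big],\qquad Z=H^{(1)}_\nu,\ H^{(2)}_\nu,
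\end{equation}
uniformly for $t\in I$. Here we have used the fact that $\|w\|_n\le C\max|w|$ over an adjacent interval of length $1/\ell$. For bounded $t$, up to factors $1+O(1/n)$, the argument $z$ is $n\zeta$ and the amplitude is a constant multiple of $n^{1/2}(4\zeta^2/(4t-t^2))^{1/4}$, as in \cite{CL}. If $\gamma_k=0$ for all $k\geq3$, then all $Z_k$ with $k\ge1$ vanish, and any cylinder function may be used. Otherwise the $Z_k$ cannot be avoided.

\begin{thm}\label{T4}
Let $\beta_1=0$, and let $\theta\ne2$ be nonresonant. The following are equivalent.

{\rm(1)} $\gamma_k=0$ for all $k\ge3$.

{\rm(2)} There are functions $a_k(t)$ and $b_k(t)$, smooth near $0$ with $a_0(0)\ne0$, such that for every $p$ and $x>0$ equation \eqref{rec} has a solution with
\[
P_n=n^{1/2}\Big[J_\nu(n\zeta)\sum_{k<p}\frac{a_k(t)}{n^k}+\zeta J_{\nu+1}(n\zeta)\sum_{k<p}\frac{b_k(t)}{n^k}+O(n^{-p})\Big],
\]
uniformly for large $n$ and $1\le n\zeta\le2$.
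\end{thm}

\begin{rem}
Admissible potentials can be pieced together. Hence Theorem~\ref{T1} applies on the whole range $t\le4-\delta$ to a $C^1$ function $w$ given by {\rm(a)}, {\rm(b)} or {\rm(c)} on consecutive pieces. For $\theta\geq1$ the single formula {\rm(a)} covers this range. For $\theta<1$ we do not obtain a single formula, and {\rm(c)} takes over outside $I$. A neighbourhood of $t=4$ is covered by \cite{WW1} when $\theta\neq0$. When $\theta=0$, either transition point can be moved to the origin by translating $x$, whatever the value of $\beta_0$.
\end{rem}

\section{A preliminary lemma}

For small $r>0$, let $\Omega$ be the union of the discs $|t-\tau|<r(1+|\tau|)$ with $\tau\le4-\delta$. The functions $V_0$ and $S$ are analytic off $[4,\infty)$, they satisfy $SV_0'=-1$, and on $\Omega$
\begin{equation}\label{size}
1+|\lambda|\asymp\ell,\qquad \e^{|\Re\lambda|}\asymp1+|t|,\qquad |S|\asymp(1+|t|)/\ell .
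\end{equation}
Put $\epsilon=1/s$. We regard $t\in\Omega$ and $|\epsilon|<r$ as independent complex variables, and decrease $r$ finitely many times without comment. Differentiation at fixed $x$ is given by $\D=s\,d/ds=-\theta t\partial_t-\epsilon\partial_\epsilon$.

Define $\cc_\pm$ and $\sn_\pm$ by $w(s\pm1)=\cc_\pm w(s)+\sn_\pm w'(s)$ for all solutions of \eqref{ode}, and set
\begin{align*}
F_1&=\rho(s)\rho(s+1)\sn_+-1,\\
F_2&=\frac{\rho(s+1)\cc_++\rho(s-1)\cc_-}{\rho(s)}-\sum_{k=0}^M(\alpha_kt+\beta_k)\epsilon^k .
\end{align*}

\begin{lem}\label{L3}
There are analytic functions $V_k=O(\ell)$ and $r_k=O(1)$, $k\geq1$, on $\Omega$, real for real $t$ and independent of $M$, such that for every admissible $\Vt$
\begin{equation}\label{F}
F_1=O(s^{-M-1}),\qquad F_2=O\big((1+|t|)s^{-M-1}\big).
\end{equation}
Moreover $V_1=(\alpha_1t+\beta_1)/S$. If $\beta_1=0$, then $V_2(0)=\beta_2$ and $V_3(0)=\beta_3$.
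\end{lem}

\begin{proof}
In the norm $|w|+|w'|/\ell$, the propagator of the constant potential $V_0(t)$ over a length $u\le1$ is $O(\e^{u|\Re\lambda|})$. Consider two potentials on $[s-1,s+1]$ that are both $V_0(t)+O(\ell)$ and differ by at most $\varepsilon\ell$. By Gronwall's inequality and \eqref{size}, their coefficients differ by
\begin{equation}\label{pert}
O(\varepsilon(1+|t|))\ \text{ for }\cc_\pm,\qquad O(\varepsilon|S|)\ \text{ for }\sn_\pm .
\end{equation}
It is therefore enough to treat $\Vt=V$.

The shift $s\mapsto s+u$ sends $(t,\epsilon)$ to $(t(1+u\epsilon)^{-\theta},\epsilon/(1+u\epsilon))$. For any coefficients with the stated bounds, we thus have $V(s+u)=V_0(t)+O(\epsilon\ell)$ and $\rho(s\pm1)/\rho(s)=1+O(\epsilon)$ for $|u|\le1$. The constant potential has $\cc_\pm=\cosh\lambda$ and $\sn_\pm=\pm S$. By \eqref{pert}, $F_1$ and $F_2$ are analytic in $(t,\epsilon)$, vanish at $\epsilon=0$, and are $O(1)$ and $O(1+|t|)$ respectively. Cauchy's estimates give the same bounds for their Taylor coefficients in $\epsilon$.

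The derivative of $2\cosh\sqrt{V_0}$ with respect to $V_0$ is $S$. Hence the coefficient of $\epsilon^k$ in $F_2$ is $SV_k$ plus terms depending only on $V_j$ and $r_j$ with $j<k$. Setting it to zero determines $V_k=O((1+|t|)/|S|)=O(\ell)$. The coefficient of $\epsilon^k$ in $F_1$ is then $2r_k$ plus known bounded terms, which determines $r_k$. After $M$ steps, \eqref{F} follows from Schwarz's lemma.

If only $V_0$ is retained and all $r_k=0$, the quotient in $F_2$ is even in $\epsilon$, as the change $(u,\epsilon)\mapsto(-u,-\epsilon)$ shows. This gives $V_1$. Finally, let $t=0$ and $\beta_1=0$. Then $V=O(\epsilon^2)$ and $\sn_+=1+O(\epsilon^2)$, so $r_1(0)=0$. The quotient in $F_2$ equals $\cc_++\cc_-+O(\epsilon^4)=2+V+O(\epsilon^4)$, which gives $V_2(0)$ and $V_3(0)$.
\end{proof}

\section{Formal asymptotic solutions}

Here we prove Theorem~\ref{T2}, except for the estimates as $t\to-\infty$ in part (a). Recall that if $W''=GW$, then $w=|\sigma'|^{-1/2}W(\sigma(s))$ solves \eqref{ode} with
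\begin{equation}\label{liou}
\Vt=\sigma'^2G(\sigma)-\tfrac12\{\sigma,s\},
\end{equation}
where $\{\sigma,s\}$ is the Schwarzian derivative.

\subsection*{The normal form}
We take $\omega(x)=\sum\omega_{jk}x^j$, summed over the pairs in \eqref{res} with $k\le M$. Then
\[
\tilde\omega:=\omega(x)s^{-\kappa}=\sum\omega_{jk}t^j\epsilon^k=:\sum_k\tilde\omega_k(t)\epsilon^k,\qquad(\kappa+\D)\tilde\omega=0 .
\]
Define $\phi$ in terms of a new unknown $H$ by
\begin{equation}\label{H}
\frac{\e^{\kappa\phi}-1}{\kappa}+\tilde\omega\phi=H=\sum_{k=0}^MH_k(t)\epsilon^k,
\end{equation}
where the fraction means $\phi$ if $\kappa=0$. Applying $\kappa+\D$ gives
\begin{equation}\label{T}
(\e^{\kappa\phi}+\tilde\omega)(1+\D\phi)=1+\tilde\omega+(\kappa+\D)H=:T=\sum_{k=0}^MT_k(t)\epsilon^k .
\end{equation}
Since $\sigma'=\e^\phi(1+\D\phi)$, the potential \eqref{liou} belonging to \eqref{nf} is
\begin{equation}\label{Vnf}
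\Vt=-tT^2+\sigma'^2\sum_{k=1}^M\gamma_k\sigma^{-k}-\tfrac12\{\sigma,s\},
\end{equation}
and its last term contains a factor $\epsilon^2$.

We match \eqref{Vnf} with $V$ in powers of $\epsilon$. Order zero gives $T_0=\sqrt U$. With $\phi_0=\phi|_{\epsilon=0}$, order $k\geq1$ gives
\begin{equation}\label{ordk}
-2tT_0T_k+\gamma_k\e^{(2-k)\phi_0}(1-\theta t\phi_0')^2=R_k(t),
\end{equation}
where $R_k$ is analytic and known from the earlier steps. We shall have $\phi_0(0)=0$. Hence $\gamma_k=R_k(0)$ is the one value for which $T_k$ is analytic at $0$.

By \eqref{T}, it remains to solve
\begin{equation}\label{Hk}
\tilde\omega_k+(\kappa-k-\theta t\partial_t)H_k=T_k-\delta_{k0}.
\end{equation}
The operator multiplies $t^j$ by $\kappa-k-j\theta$. We assign the Taylor terms of the right-hand side with resonant $(j,k)$ to $\tilde\omega_k$, and divide the others by this number. For $k=0$ there is no constant term, and we take $H_0(0)=0$. If $\theta\neq0$, the resulting series converges near $0$. It continues along $I$, since \eqref{Hk} has no other singular point. If $\theta=0$, we simply have $\tilde\omega_1=T_1$ and $H_1=0$, and $H_k=(T_k-\delta_{k0})/(1-k)$ for $k\neq1$.

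Equation \eqref{H} defines $\phi$ analytically for small $\epsilon$ as long as $\phi_0$ is real and $\e^{\kappa\phi_0}+\tilde\omega_0>0$. Then $\sigma'>0$ by \eqref{T}. By the implicit function theorem this holds near $t=0$, with $\phi_0(0)=0$.

If $\theta\notin(0,1)$, it holds for all $t<4$. Indeed, in this case $\tilde\omega_0=0$. For $\theta=2$ we have $\phi_0=H_0$, and for $\theta=0$ we have $\e^{\phi_0}=\sqrt U$. Otherwise, with $a=\frac12-\frac1\theta$,
\begin{equation}\label{h}
\e^{\kappa\phi_0}=h(t):=1+a\int_0^1u^{a-1}\big(\sqrt{U(ut)}-1\big)\,du .
\end{equation}
If $a>0$, then $h=a\int_0^1u^{a-1}\sqrt{U(ut)}\,du>0$. There remains $-\frac12\le a<0$. For $t<0$ we have $U<1$, so $h>1$. For $0<t<4$, the function $\sqrt U$ is convex and $\sqrt{U(4)}=\pi/2$, so $h\ge2-\pi/2>0$.

This proves (a) on compact intervals. For nonresonant $\theta\neq2$, \eqref{Hk} shows that $\zeta=\sqrt t\,\e^{\kappa\phi_0}/|\kappa|$. Evaluating \eqref{Vnf} at $t=0$ gives $\gamma_1=\beta_1$. Now let $\beta_1=0$ and $\theta\neq0$. Then $T_1(0)=-\alpha_1/2$ and $H_1(0)=\alpha_1/\theta$. At $x=0$ we therefore have $\sigma=s+\alpha_1/\theta+O(\epsilon)$ and $\{\sigma,s\}=O(\epsilon^4)$. Lemma~\ref{L3} now yields $\gamma_2=\beta_2$ and \eqref{g3}. The same argument gives $\gamma_2=\beta_2$ when $\theta=0$.

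\subsection*{The Airy case}
Put $\tau=s/s_*$, so that $t=\beta_1\tau^{-\theta}/s_*$. Then $s_*V=\sum_kq_k(\tau)s_*^{-k}$ is analytic in $\tau$ and $1/s_*$, and $q_0=\beta_1(\tau^{-1}-\tau^{-\theta})$. The only positive zero of $q_0$ is the simple zero $\tau=1$. For $\xi=s_*^{1/3}\Xi(\tau)$, formula \eqref{liou} applied to Airy's equation gives
\[
s_*\Vt=\Xi\,\Xi'^2-\frac1{2s_*}\{\Xi,\tau\}.
\]
Define $\xi_0$ by $\frac23|\xi_0|^{3/2}=\big|\int_1^\tau|q_0|^{1/2}\big|$, with the sign of $q_0$. It is analytic and $\xi_0'\ne0$; see \cite[Ch.~11, \S3]{Ol}. At order $k\geq1$ we obtain $\xi_k+2\xi_0\,d\xi_k/d\xi_0=g(\xi_0)$, with a known analytic $g$. An analytic solution is $\xi_k=\int_0^1g(u^2\xi_0)\,du$. After $M$ steps $\Vt-V=O(s_*^{-M-2})$, which proves (b).

\subsection*{The elementary case}
Put $f(s)=\beta_1s-s^2t$. For bounded $t$, Lemma~\ref{L3} gives
\begin{equation}\label{Vf}
s^2V=Uf+O(1+|st|),
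\end{equation}
while $V\asymp\ell^2$ for $t\le-1$ and large $s$. If $|st-\beta_1|\ge\delta$, then $|f|\ge cs(1+|st|)$. It follows that, on a complex disc of radius $cs$ about $s$, the modulus $|V|$ is comparable to its value at the centre and is at least $c/s$.

Let $\mathcal Tg=g^{1/4}(g^{-1/4})''=\frac1{16}(\log g)'^2-\frac14(\log g)''$. Cauchy's estimates on shrinking discs give $g_1-g_0=O(s^{-2})$ and
\[
g_{j+1}-g_j=\mathcal Tg_{j-1}-\mathcal Tg_j=O(s^{-2})\sup|\log(g_j/g_{j-1})| .
\]
By induction, $g_{j+1}-g_j=O(s^{-2-j})$. The functions in (c) solve \eqref{ode} with $\Vt=g_M+\mathcal Tg_M=V+g_M-g_{M+1}$, which is admissible.

\section{Bounds for coefficients}

The following lemma completes the proof of Theorem~\ref{T2}.

\begin{lem}
If $\theta\geq1$, the potential \eqref{Vnf} is admissible on $-\infty<t\le4-\delta$.
\end{lem}

\begin{proof}
Here $\tilde\omega=0$. Let $t\in\Omega$ be large, so that $|T_0|\asymp\ell|t|^{-1/2}$. For $\theta\neq2$, \eqref{h} gives $h\sim c(-t)^{\kappa/\theta}$ with $c>0$. For $\theta=2$, we have $\phi_0=\int_0^t(1-\sqrt{U(u)})\,du/(2u)=\frac12\log(-t)+O(1)$. In both cases $|\e^{\phi_0}|\asymp|t|^{1/\theta}$. We claim that
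\begin{equation}\label{ind}
T_k=O(|t|^{-1/2}),\qquad H_k=O(\ell|t|^{-1/2}),\qquad k\ge1 .
\end{equation}

Assume this for smaller indices, and truncate $H$ before the $k$th term. Since $|\e^{\kappa\phi_0}|\asymp|t|^{1/\theta-1/2}$, we have $\phi=\phi_0+O(\epsilon)$ and $T=T_0(1+O(\epsilon/\ell))$. Hence
\[
|\sigma|\asymp|t|^{1/\theta}/|\epsilon|,\qquad|\sigma'|=|\e^{\theta\phi/2}T|\asymp\ell .
\]
In \eqref{Vnf}, the first term is therefore $V_0+O(\epsilon\ell)$, and the second is $O(\epsilon)$. The third is $O(\epsilon^2)$, by Cauchy's estimates for $\log\sigma'$. Thus $\Vt-V_0=O(\epsilon\ell)$ on a fixed disc in $\epsilon$.

It follows that $R_k=O(\ell)$, and \eqref{ordk} gives the bound for $T_k$. The homogeneous solution of \eqref{Hk} is $(-t)^{-1/2-(k-1)/\theta}$, so integration from $t=-1$ gives the bound for $H_k$. This proves \eqref{ind}. For the full sum $H$ we again have $\Vt-V=O(\ell)$ on a fixed disc, and this difference vanishes to order $M+1$ at $\epsilon=0$. Schwarz's lemma finishes the proof.
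\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Part (i) follows by substitution and induction, since $|k(k+2\mu)|\ge\delta$.

For (ii), let $\mathcal G(z,u)$ be the solution of the homogeneous equation belonging to \eqref{bes} with $\mathcal G=0$ and $z\partial_z\mathcal G=1$ at $z=u$. For $\eta=0$ it is $\frac\pi2[Y_\nu(z)J_\nu(u)-J_\nu(z)Y_\nu(u)]$. Let $\Gamma_z$ be the following path from $z$.
\begin{itemize}
\item If $Z=Z^\pm$, we allow $\Re z\ge0$. The path follows $|u|=|z|$ in this half-plane to $\pm\i|z|$, and then runs along the axis to $\pm\i\infty$.
\item If $\theta>2$, the path is the segment from $z$ to $0$.
\end{itemize}
Define
\begin{equation}\label{Zk}
Z_k(z)=-\frac1{\kappa^2}\sum_{j=1}^k\gamma_{j+2}\int_{\Gamma_z}\mathcal G(z,u)\Big(\frac zu\Big)^{k/\kappa}Z_{k-j}(u)\frac{du}u .
\end{equation}
By variation of constants, \eqref{ser} then satisfies \eqref{bes} term by term.

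Leave aside for the moment the case $Z=Y_\nu$ with $\nu>0$. We claim that every homogeneous solution $y$ satisfies
\begin{equation}\label{min}
\frac{E[y](z)}{E[Z](z)}\le C\Big|\frac uz\Big|^{1/(2\kappa)}\frac{E[y](u)}{E[Z](u)},\qquad u\in\Gamma_z .
\end{equation}
The inequality is multiplicative along the path, so we may treat the parts outside and inside the unit circle separately. Recall that $\eta$ is zero or small.

Outside, write $y=aZ+b\hat Z$. Here $\hat Z=Z^\mp$ if $Z=Z^\pm$, and $\hat Z=H^{(1)}_\nu$ if $\theta>2$. The expansions at infinity \cite[Ch.~7]{Ol} give $E[y]\asymp|a|E[Z]+|b|E[\hat Z]$. They also show that $E[\hat Z]/E[Z]$ is nondecreasing along the path, up to a constant and a factor $|u/z|^{2|\eta|}$.

Inside, the exponents at $0$ are $\pm\nu_1$, where $\nu_1=(\nu^2-\eta^2)^{1/2}$. Suppose first that $\nu>0$. Then $E[Z^\pm]\asymp|z|^{-\nu_1}$; this is true of the Hankel functions, and it persists for small $\eta$ by continuity. Also $E[J_\nu]\asymp|z|^\nu$. So $E[y]/E[Z]\asymp|a|+|b||z|^{2\nu_1\operatorname{sgn}\kappa}$ for suitable $a,b$, and this is nondecreasing along the path. If $\Re\nu=0$, then $\Re\nu_1$ is small, and $E[y]$ and $E[Z]$ each change by a factor of at most $C|u/z|^{1/(4\kappa)}$. This proves \eqref{min}.

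Take $y=\mathcal G(\cdot,u)$, for which $E[y](u)\le1$. The integrals $\int_{\Gamma_z}|z/u|^{(k-1/2)/\kappa}|du/u|$ are bounded uniformly in $k\geq1$. Hence $|Z_k|\le C^kE[Z]$ by induction.

Now let $Z=Y_\nu$ with $\nu>0$. Then \eqref{min} holds with the factor $|z/u|^{2\nu}$ in place of $|u/z|^{1/(2\kappa)}$, so the same estimate applies for $k>2|\kappa|\nu$. For the finitely many $k\le2|\kappa|\nu$, we modify \eqref{Zk} by ending the path at $z/|z|$, instead of $0$, in the part of $\mathcal G$ that contains $J_\nu(z)Y_\nu(u)$. For $|z|\le1$ this part is bounded by
\[
C|z|^\nu\int_{|z|}^1u^{-2\nu}(u/|z|)^{k/|\kappa|}\,\frac{du}u ,
\]
which is $O(|z|^{-\nu})$, with an extra factor $\log|1/z|$ if $k=2|\kappa|\nu$. The other part is $O(|z|^{-\nu})$. For $|z|\ge1$, the function $Z_k$ differs from the integral between $z$ and $z/|z|$ by a bounded multiple of $z^{k/\kappa}Y_\nu(z)$, and \eqref{min} applies to that integral. A single logarithm is reproduced, and not increased, by the later integrals.

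The series therefore converge for large $\sigma$. As $\sigma\to\infty$ with $x$ fixed, $\sigma^{-1/2}W=Z+o(E[Z])$, which shows that the two solutions are independent.
\end{proof}

\section{Asymptotic nature of the expansion}

We now prove Theorem~\ref{T1}. We shall choose a constant $K$ depending on $p$, then $L$ depending on $K$, then $M\ge2L+2p+2$, and finally $n_0$. Let $\Phi(s,s_1)$ be the matrix that carries the data $(w,w')$ of a solution of \eqref{ode} from $s_1$ to $s$. Data at $s$ are measured by $\|\cdot\|_s$.

\subsection*{The recurrence as a perturbation of \eqref{ode}}
Given a solution $P$, let $y$ be the continuous function on $\Delta$ that solves \eqref{ode} between consecutive integers and satisfies $y(n)=P_n/\rho(n)$. It exists and is unique because $\sn_+\neq0$. Since $\sn_-(n)=-\sn_+(n-1)$, equation \eqref{rec} at an interior integer is equivalent to
\[
(1+F_1(n))y'(n+)-(1+F_1(n-1))y'(n-)=-\rho(n)^2\big[F_2(n)+O((1+|t|)n^{-M-1})\big]y(n).
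\]
Put $Y_n=(y(n),y'(n-))$, with $y'(n+)$ in place of $y'(n-)$ at the left end point. By \eqref{size} and \eqref{F}, the recurrence takes the form
\begin{equation}\label{kick}
Y_{n+1}=\Phi(n+1,n)(\mathrm{Id}+\mathcal R_n)Y_n,\qquad\|\mathcal R_n\|\le Cn^{-M-1}.
\end{equation}
It suffices to estimate $\|Y_n-w\|_n$, where $w$ stands for its data at $n$.

\subsection*{Splitting of the interval}
Recall that $f=\beta_1s-xs^{2-\theta}$. Since $|st|\le|\beta_1|+|f|/s$, we have $|f'|\le C(1+|f|/s)$, and \eqref{Vf} gives
\begin{equation}\label{Vf2}
s^2\Vt=Uf+O(1+|f|/s),\qquad-1\le t\le4-\delta .
\end{equation}
The constant here is independent of $M$ and $C_0$ once $n_0$ is large.

The condition $f\ge K$ is equivalent to
\[
x\le\chi(s):=\beta_1s^{\theta-1}-Ks^{\theta-2},\quad\text{where}\quad
\chi'=s^{\theta-3}\big[(\theta-1)\beta_1s-(\theta-2)K\big].
\]
Thus $\chi$ is monotone for $s\ge n_0$. Let $n_*$ be the integer part of the point where $\chi-x$ changes sign. It divides $\Delta$ into an \emph{exponential part}, where $f\ge K/2$, and a \emph{moderate part}, where $f\le2K$. Either part may be absent. If both are present, the exponential part comes first only when $\chi$ is decreasing, and then \eqref{exc} holds.

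\subsection*{The exponential part}
By \eqref{Vf2}, and because $\Vt\asymp\ell^2$ for $t\le-1$, we have $cK\ell^2s^{-2}\le\Vt\le C\ell^2$ on this part. Put $m=p\ell/s$ and $\bar m=C_1\ell$. Since $|d\ell/ds|\le|\theta|/s$, we can choose $K$ and $C_1$ so that
\[
m^2+|m'|<\Vt<\bar m^2-|\bar m'| .
\]
The strip $m\le r\le\bar m$ is then invariant forwards for $r'=\Vt-r^2$, and backwards for $r'=r^2-\Vt$. Hence \eqref{ode} has positive solutions $u$ and $v$ with
\[
m\le u'/u\le\bar m,\qquad m\le-v'/v\le\bar m .
\]
On an unbounded interval, $v$ is obtained as a limit. For $w=au+bv$ it follows that
\begin{equation}\label{proj}
c\|w\|_s\le|a|u+|b|v\le Cs\|w\|_s .
\end{equation}
Also, $\varpi_n=u(n)/v(n)$ satisfies $\varpi_j/\varpi_n\le(j/n)^{2p}$ for $j\le n$.

Write $Y_n$ as the data of $a_nu+b_nv$, and let $\nabla a_n=a_{n+1}-a_n$ and $\nabla b_n=b_{n+1}-b_n$. By \eqref{kick} and \eqref{proj}, these increments are linear functions of $(a_n,b_n)$, and
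\[
|\nabla a_n|\varpi_n+|\nabla b_n|\le Cn^{-M}(|a_n|\varpi_n+|b_n|).
\]
Let $n_1$ be the left end point of the exponential part. All sums below run within this part. The system
\[
a_n=-\sum_{j\ge n}\nabla a_j,\qquad b_n=1-\sum_{j\ge n}\nabla b_j
\]
is a contraction in the norm $\sup(|a_n|\varpi_n+|b_n|)$. Its solution $Y^-$ satisfies $|a_n|\varpi_n+|b_n-1|\le Cn^{1-M}$. Likewise, the system
\[
a_n=1-\sum_{j\ge n}\nabla a_j,\qquad b_n=\sum_{n_1\le j<n}\nabla b_j
\]
is a contraction in the norm $\sup(|a_n|+|b_n|/\varpi_n)$. Its solution $Y^+$ satisfies
\[
|a_n-1|\le Cn^{1-M},\qquad
\frac{|b_n|}{\varpi_n}\le C\sum_{j<n}j^{-M}\Big(\frac jn\Big)^{2p}\le Cn^{-2p},\qquad b_{n_1}=0 .
\]
To the solution $Y=aY^++bY^-$ we assign $w=au+bv$. By \eqref{proj},
\begin{equation}\label{expo}
\|Y_n-w\|_n\le Cn^{1-2p}\|w\|_n,\qquad
\|Y_{n_1}-w\|_{n_1}\le Cn_1^{2-M}\|w\|_{n_1}.
\end{equation}
In particular $Y^+$ and $Y^-$ are independent, so every solution is of this form.

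\subsection*{The moderate part}
Here $t\ge-1$, so $\ell\asymp1$ and $|f|\le Cs^2$. For a solution of \eqref{ode}, let $\mathcal E=|w'|^2+g|w|^2$, where $g=s^{-2}(1+U|f|)$. Then
\[
|\mathcal E'|\le\big(|\Vt+g|\,g^{-1/2}+|g'|/g\big)\mathcal E .
\]
By \eqref{Vf2}, $s^2|\Vt+g|\le C(K+|f|/s)\le C(K+|f|^{1/2})$. So the first term in the bracket is at most $CK/s$. The second is at most $C/s+C|f'|/(1+|f|)$. The function $|f|$ has at most three intervals of monotonicity, so the integral of $|f'|/(1+|f|)$ up to $s$ is at most $C\log s$. Since $cs^{-2}\le g\le C$, we conclude that
\begin{equation}\label{poly}
\|\Phi(s,s_1)\|\le\max(s,s_1)^L
\end{equation}
on the moderate part, with $L$ independent of $M$.

For $n\le j$ in this part, \eqref{kick} and \eqref{poly} give the ordered product
\[
\Phi(n,j)Y_j=\prod_{i=n}^{j-1}\big(\mathrm{Id}+\Phi(n,i)\mathcal R_i\Phi(i,n)\big)Y_n=\big(\mathrm{Id}+O(n^{2L-M})\big)Y_n .
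\]
Let $j$ be the right end point of the part, or let $j\to\infty$ if it is unbounded. The left-hand side then defines a solution $w^*$ of \eqref{ode}, linear in $Y$, with
\begin{equation}\label{mod}
\|Y_n-w^*\|_n\le Cn^{2L-M}\|w^*\|_n .
\end{equation}

\subsection*{Conclusion}
If only one part is present, \eqref{main} follows from \eqref{expo}, or from \eqref{mod} with $w=w^*$.

Suppose that the moderate part comes first, so that $n_1=n_*$ and $w^*$ has the data $Y_{n_*}$ at $n_*$. The second estimate in \eqref{expo} and two applications of \eqref{poly} give
\[
\|w^*-w\|_n\le Cn_*^{2L+2-M}\|w\|_n,\qquad n\le n_* .
\]
Together with \eqref{mod}, this shows that \eqref{main} holds with the same $w$ on all of $\Delta$.

Suppose that the exponential part comes first. Then we use $w$ up to $n_*$ and $w^*$ afterwards. Both differ from $Y_{n_*}$ at $n_*$ by a relative error $O(n_*^{-p})$, which is the proviso.

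In every case $\|Y_n-w\|_n\le\frac12\|w\|_n$ at some $n$, so the linear map $P\mapsto w$ is injective and hence bijective. Theorem~\ref{T1} is proved.

\section{Existence of Bessel-type expansions}

\begin{proof}[Proof of Theorem~\ref{T4}]
We have $z=n\zeta(1+\epsilon q)$, with $q$ analytic in $(t,\epsilon)$. As in \cite[Lemma~3.1]{CL}, consider $y(u)=J_\nu(n\zeta(1+\epsilon u))$. It satisfies
\[
y''+\frac{\epsilon}{1+\epsilon u}y'+\Big(\zeta^2-\frac{\epsilon^2\nu^2}{(1+\epsilon u)^2}\Big)y=0,\qquad
y'(0)=\epsilon\nu J_\nu(n\zeta)-\zeta J_{\nu+1}(n\zeta).
\]
The coefficients are analytic at $t=\epsilon=0$. Integrating from $u=0$ to $u=q$, we see that the pairs
\[
\big(J_\nu(n\zeta),\ \zeta J_{\nu+1}(n\zeta)\big)\qquad\text{and}\qquad\big(J_\nu(z),\ \epsilon zJ_\nu'(z)\big)
\]
are related by an invertible matrix that is analytic in $(t,\epsilon)$, and triangular at $(0,0)$. Under (1), the function $W=\sigma^{1/2}J_\nu(z)$ solves \eqref{nf}. Theorems~\ref{T1} and \ref{T2} then give (2).

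Conversely, assume (2), and suppose that $k\ge1$ is the least index with $\gamma_{k+2}\ne0$. Take $p>k+2$, and apply Theorems~\ref{T1} and \ref{T2}(a) on the range $1\le n\zeta\le2$. There $\|w\|_n\le C(|P_n|+|P_{n\pm1}|)=O(n^{1/2})$. Put $X=x\sigma^{2\kappa}=\kappa^2z^2$ and $y_0=J_\nu(z)$, and let a dot denote $\sigma\,d/d\sigma$. The variables $t$ and $\epsilon$ are analytic functions of $X\sigma^{-2}$ and $\sigma^{-1}$. Expanding $a_j$ and $b_j$ at $t=0$, we therefore obtain
\begin{equation}\label{inner}
\sigma^{-1/2}W=\sum_{i<p}\sigma^{-i}\big(\mathcal A_i(X)y_0+\mathcal B_i(X)\dot y_0\big)+e(\sigma),
\end{equation}
where $e=O(\sigma^{-p})$ at the points $\sigma(n)$. Here $\mathcal A_i$ and $\mathcal B_i$ are polynomials of degree at most $i/2$, $\mathcal A_0$ is a nonzero constant, and $\mathcal B_0=0$.

By \eqref{nf}, $d^je/d\sigma^j=O(\sigma^{-j})$ for every $j$. Interpolation at $p$ consecutive points $\sigma(n)$ shows that $e$, $e'$ and $e''$ are $O(\sigma^{-p})$ throughout the range. So the sum in \eqref{inner} satisfies
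\[
\ddot y=\Big(Q+\sum_j\gamma_{j+2}\sigma^{-j}\Big)y+O(\sigma^{2-p}),\qquad Q=\beta_2+\tfrac14-X .
\]
Since $\sigma$ can be arbitrarily large for a given $X$, we may compare the coefficients of $\sigma^{-k}$. With $A=\sigma^{-k}\mathcal A_k$ and $B=\sigma^{-k}\mathcal B_k$, this gives
\[
(\ddot A+2Q\dot B+\dot QB)y_0+(2\dot A+\ddot B)\dot y_0=\gamma_{k+2}\mathcal A_0\sigma^{-k}y_0 .
\]
The quotient $\dot y_0/y_0$ is not rational in $X$, because $J_\nu$ has infinitely many zeros. Hence $2\dot A=-\ddot B$, and
\[
-\tfrac12\dddot B+2Q\dot B+\dot QB=\gamma_{k+2}\mathcal A_0\sigma^{-k}.
\]
In particular $B\neq0$. If $bX^j$ is the leading term of $\mathcal B_k$, the coefficient of $\sigma^{-k}X^{j+1}$ on the left is $-2b\,((2j+1)\kappa-k)$, and it must vanish. This means that $j\theta+(k-2j)=\kappa$, with $k-2j\ge0$. So $\theta$ is resonant, a contradiction.
\end{proof}

The obstruction can spoil even the leading approximation. Let $A_n=-1/n$ and $B_n=2+n^{-3}$, so that $\theta=\nu=\gamma_3=1$. With $p=0$, Theorem~1 of \cite{CL} asserts that there is a solution
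\[
P_n=n^{1/2}\Big(\frac{4\zeta^2}{4t-t^2}\Big)^{1/4}\big[J_1(n\zeta)+\varepsilon_n\big],\qquad
|\varepsilon_n|\le\frac Cn\big(|J_1(n\zeta)|+|J_2(n\zeta)|\big),
\]
where $\zeta=\arccos(1-t/2)+\frac12\sqrt{t(4-t)}$ for $t>0$. Letting $x\downarrow0$ with $n$ fixed, we get $\limsup|P_n/\sqrt{2x}-n|\le C$. A subsequence then converges to a solution $y_n=n+O(1)$ of $y_{n+1}-2y_n+y_{n-1}=n^{-3}y_n$. Summing this equation twice gives $y_n=n-\log n+O(1)$, which is a contradiction. Thus the theorem of \cite{CL} does not hold without further hypotheses.

\section{An example}

Let $\theta<1$ and $\beta>0$. Consider the orthogonal polynomials defined by
\[
P_{n+1}=\Big(2+\frac\beta n-\frac{x}{n^\theta}\Big)P_n-P_{n-1},\qquad P_0=0,\quad P_1=1 .
\]
For small $x>0$ write $x=\beta s_*^{\theta-1}$. The bracket is at least $2$ for $n\le s_*$, so $P_n$ is positive and increasing there.

Apply Theorems~\ref{T1} and \ref{T2}(b) with $\Delta$ the largest allowed interval in $[s_*/2,2s_*]$. We obtain $w=|\xi'|^{-1/2}(a\Ai(\xi)+b\Bi(\xi))$. At the left end point $\xi\asymp s_*^{1/3}$, and the second term decreases in modulus at a logarithmic rate of order $s_*^{-1/2}$. If $|a|\Ai(\xi)\le|b|\Bi(\xi)/s_*$ held there, \eqref{main} would give $P_{n+1}<P_n$, which is false. Hence $b/a=O(\e^{-c\sqrt{s_*}})$. The passage from $w$ to $w^*$ changes the coefficients by $O(s_*^{2/3-p})|a|$. Since $p$ is arbitrary, for every $p$ and all large $M$ we have
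\begin{equation}\label{ex}
P_n(x)=a(x)\,\rho\,|\xi'|^{-1/2}\big[\Ai(\xi)+O(n^{-p})\big],\qquad a(x)\neq0,
\end{equation}
uniformly for bounded $\xi$.

By Sturm's theorem, the number of zeros of $P_n$ below $x$ equals the number of sign changes in $P_1(x),\dots,P_n(x)$. There are none up to the index $s_*$. After it, $\xi$ decreases in steps of order $n^{-2/3}$, so \eqref{ex} gives exactly one sign change at each zero $\mathfrak a_m<0$ of $\Ai$. For fixed $m$, the $m$th smallest zero $x_{n,m}$ of $P_n$ is therefore determined to all orders by $\xi=\mathfrak a_m+O(n^{-p})$. Since $\xi_0(1)=0$ and $\xi_0'(1)=-(\beta(1-\theta))^{1/3}$, the first two terms are
\[
x_{n,m}=\beta n^{\theta-1}\Big[1+\frac{(1-\theta)^{2/3}|\mathfrak a_m|}{(\beta n)^{1/3}}+O(n^{-2/3})\Big].
\]
The smallest zeros thus lie on the scale $n^{\theta-1}$, instead of the Bessel scale $n^{\theta-2}$. For $\theta=0$, this is the behaviour found for the Pollaczek polynomials by Bo and Wong \cite{BW} from an integral representation.

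\end{document}
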